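# Reshetikhin–Turaev theory inside the non-semisimple quantum representations, in every genus and Lie type

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $\Sigma$ be a closed oriented surface of genus $g\ge1$. For a factorizable ribbon Hopf algebra $H$, Faitg [F1] constructs a projective representation of $\mathrm{MCG}(\Sigma)$ on
$$V_g=\mathrm{Inv}\big((H^*)^{\otimes g}\big),$$
identifies it with Lyubashenko's representation [Ly], and lets skein algebras act on the same space.

### Previous results

- The structure of $V_g$ is determined in [F1, §4.4.3, §6.5] only for $g=1$ and $H=\bar U_q(\mathfrak{sl}_2)$. There $V_1=\mathcal P\oplus(\mathbb C^2\otimes\mathcal W)$ under $\mathrm{SL}_2(\mathbb Z)$, in agreement with [K1, FGST], and the skein module $V_1$ has three composition factors. Faitg asks for both structures in higher genus. He conjectures that the Reshetikhin–Turaev (RT) module is always a composition factor [F1, §1.2.6, §6.5.2]. The sequels [F2, F3] extend the constructions to tangles and to Ext spaces.
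- For $\mathfrak{sl}_2$, Kerler [K2, Conj. 18] conjectured that the non-semisimple theory contains the product of the RT theory with the homological theory $\bigwedge H_1(\Sigma)$. In a related setting, [BFS] realizes conformal blocks as subquotients of semi-infinite homology.
- For $\mathfrak{sl}_2$, the Hennings and RT invariants of rational homology spheres satisfy $\psi=|H_1|\,\tau$ [CKS, CYZ]. It is predicted in [CKS, Remark 1.2] that the same holds in higher rank with some power of $|H_1|$. The best higher-rank result I know is $\psi=\tau$ on *integral* homology spheres [CDGS].

### New results

Let $\mathfrak g$ be a simple Lie algebra with root lattice $Q$, Coxeter number $h$, and $N$ positive roots. Short roots have $(\alpha,\alpha)=2$. We treat two cases together.

- **(I)** $\mathfrak g$ is arbitrary, $\ell>h$ is odd and prime to $\det((\alpha_i,\alpha_j))$, $q=e^{2\pi i/\ell}$, and $H=u_q(\mathfrak g)$ is the small quantum group. Put $X=Q$.
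- **(II)** $\mathfrak g=\mathfrak{sl}_2$, $\ell\ge2$, $q=e^{\pi i/\ell}$, and $H=\bar U_q(\mathfrak{sl}_2)$ is the example of [F1]. Let $X$ be the weight lattice.

A *graph* is a ribbon graph colored by tilting modules of Lusztig's quantum group $U$ with weights in $X$. Let $\mathrm{Sk}_g$ be the skein algebra of graphs in $\Sigma^\circ\times[0,1]$, where $\Sigma^\circ$ is $\Sigma$ minus a disc. In case (II) it is the Kauffman bracket algebra. Let $Z_g$ be the RT space of $\Sigma$, and put $H_1=H_1(\Sigma;\mathbb C)$. Let $R_{g,N}\subset(\bigwedge^gH_1)^{\otimes N}$ be the irreducible $\mathrm{Sp}(H_1)$-module of highest weight $N\varpi_g$.

**Theorem A.** *The subspace of $V_g$ generated from the vacuum vector by $\mathrm{Sk}_g$ and $\mathrm{MCG}(\Sigma)$ surjects onto $Z_g\otimes R_{g,N}$, compatibly with the skein action and the projective mapping class group action.*

In particular, $Z_g$ is a composition factor of the skein module $V_g$ with multiplicity at least $\dim R_{g,N}$. This proves Faitg's conjecture and extends it to all Lie types.

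Let $P_g\subset V_g$ consist of the $H$-maps $\mathbb C\to(H^*)^{\otimes g}$ that factor through a projective module.

**Theorem B.** *Let $\mathfrak g=\mathfrak{sl}_2$, in case (I) or (II).*

1. *There is an exact sequence of $\mathrm{Sk}_g$-modules and of projective representations of $\mathrm{MCG}(\Sigma)$*
$$0\to P_g\to V_g\to Z_g\otimes\bigoplus_{j\equiv g\ (2)}{\textstyle\bigwedge^j}H_1\to0 .$$
2. *The group $\mathrm{PGL}_2$ acts on $P_g$ through the quantum Frobenius map, and the image of $\mathrm{Sk}_g$ in $\mathrm{End}(P_g)$ is its full commutant. Write $P_g=\bigoplus_k\mathrm{Sym}^{2k}\mathbb C^2\otimes P_{g,k}$. The composition factors of the skein module $V_g$ are $Z_g$, with multiplicity $2^{2g-1}$, and the nonzero $P_{g,k}$, with multiplicity $2k+1$. They are pairwise non-isomorphic.*

For $g\ge2$ I do not decide whether this sequence splits under the mapping class group, nor do I decompose $P_{g,k}$ under that group.

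Both theorems rest on the following result, which confirms the prediction of [CKS] and finds the exponent. Put $|H_1(M)|=0$ when $H_1(M;\mathbb Z)$ is infinite.

**Theorem C.** *For every closed connected oriented 3-manifold $M$ and every graph $\Gamma\subset M$,*
$$\psi(M,\Gamma)=|H_1(M)|^N\,\tau(M,\Gamma).$$

## 2. Conventions and known facts

### Quantum groups

We use the following facts from [DK, Ly, GP, DGP2], and from [CGP, F1] in case (II). Put $\{x\}=q^x-q^{-x}$. Products over $\beta$ run over the positive roots.

Let $\tilde U$ be the De Concini–Kac algebra on $E_i,F_i,K_\gamma$ ($\gamma\in Q$), modulo all $E_\beta^\ell$ and $F_\beta^\ell$. Then $\tilde U=u^-\otimes\mathbb C[Q]\otimes u^+$. The algebras $u^\pm$ have PBW bases with exponents less than $\ell$, and their socles are their one-dimensional top-degree parts.

Put $Q'=\ell Q$ in case (I) and $Q'=2\ell Q$ in case (II). Then $H=\tilde U/(K_\gamma-1:\gamma\in Q')$. The pairing $q^{(\gamma,\lambda)}$ puts $Q/Q'$ and $X/\ell Q$ in duality.

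A *weight module* is a finite-dimensional $\mathfrak h^*$-graded $\tilde U$-module with $K_\gamma=q^{(\gamma,\nu)}$ in degree $\nu$. Weight modules form a ribbon category. Its pivot is $\kappa=K_{2\rho}^{1-\ell}$, and we write $\theta$ for its twist. Its $R$-matrix is $q^\Omega\Theta$, where $\Theta\in u^+\otimes u^-$ and $\Omega=(\nu,\nu')$ on weights $\nu,\nu'$.

Let $V(\nu)\cong u^-$ be the baby Verma module of highest weight $\nu$. The $X$-graded weight modules are $H$-modules. They include the tilting modules and a faithful $H$-module.

The symmetrized integral of $H$ is, up to a scalar, the symmetric form
$$\mu(yK_\gamma e)=\delta_{\gamma\in Q'}\,\mathrm{top}(y)\,\mathrm{top}(e)\qquad(y\in u^-,\ e\in u^+),\tag{1}$$
where $\mathrm{top}$ is the coefficient of the top PBW monomial.

### The semisimple theory

Let $I=\{\lambda\in X:0<\langle\lambda+\rho,\beta^\vee\rangle<\ell\text{ for all }\beta>0\}$. Tilting modules modulo negligible morphisms form a modular category [AP, Le, Tu]. Its simple objects are the Weyl modules $Y(\lambda)$, $\lambda\in I$. Each is a simple quotient of $V(\lambda)$, with quantum dimension
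$$d_\lambda=\pm\delta(\lambda+\rho)/\delta(\rho),\qquad \delta(x)=\prod_\beta\{(x,\beta)\}.$$
The Kirby color is the symmetric form $\omega=\sum_{\lambda\in I}d_\lambda\mathrm{tr}_{Y(\lambda)}$.

### Link invariants

Let $L$ be an oriented framed link with $m$ components and linking matrix $(a_{ij})$, and let $\Gamma$ be a graph in its complement. Cut the components of $L$ open to form a string link, leaving $\Gamma$ closed. On any $m$ weight modules, this tangle acts by
$$q^{\sum_{i,j}a_{ij}\Omega_{ij}}\,\mathsf J,\qquad \mathsf J\in\tilde U^{\otimes m},\tag{2}$$
with $\mathsf J$ independent of the modules.

To see this, expand each $\Theta$, expand the colors of $\Gamma$ in weight bases, and move all Cartan factors to the top of the strands. Moving $q^{\pm\Omega}$ past a homogeneous element creates only some $K_\gamma$ with $\gamma\in Q$. A crossing with an edge of $\Gamma$ of weight $\lambda$ contributes $K_{\pm\lambda}$. In case (II) the edges of odd weight form a cycle mod 2. This cycle crosses each strand an even number of times, so only integral powers of $K$ remain.

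On $X$-graded modules, (2) is an element of $H^{\otimes m}$. For symmetric forms $\varphi_i$, its image under $\bigotimes_i\varphi_i(\kappa\,\cdot)$ is the invariant $\langle L(\varphi_1,\dots,\varphi_m)\cup\Gamma\rangle$.

Both $\langle L(\mu)\cup\Gamma\rangle$ and $\langle L(\omega)\cup\Gamma\rangle$ are unchanged by reversing components of $L$ and by handle slides [He, DGP1, Tu]. For case (II), see [CYZ, BBG]. There one works in the ribbon extension of $H$ by $K^{1/2}$, whose symmetrized integral restricts to $\mu$.

Let $M$ be obtained by surgery on $L$. Then
$$\psi(M,\Gamma)=\frac{\langle L(\mu)\cup\Gamma\rangle}{\langle O_1(\mu)\rangle^{b_+}\langle O_{-1}(\mu)\rangle^{b_-}}.$$
Here $O_n$ is the $n$-framed unknot, and $b_\pm$ count the positive and negative eigenvalues of $(a_{ij})$. The invariant $\tau$ is defined in the same way with $\omega$.

## 3. The integral on powers of the twist

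**Proposition 1.** *The integral $\mu$ can be normalized so that the following holds. Suppose $z\in H$ has a preimage $\tilde z\in\tilde U$ acting by a scalar on every $V(\nu)$. Then*
$$\mu(\kappa\theta^nz)=n^N\,\omega(\kappa\theta^nz)\qquad(n\in\mathbb Z).$$

We deform $H$ to semisimple algebras, where $\mu$ becomes a sum of traces whose coefficients have poles of order $N$. The element $\theta\in H$ deforms to a *non-central* element. This produces zeros of order $N$, with leading coefficient proportional to $n^N$.

The next two lemmas are in essence known: they compute the modified dimensions of [GP] by the standard argument for baby Verma modules. We prove them in the form needed.

Fix a reduced word $s_{i_1}\cdots s_{i_N}$ for the longest element of the Weyl group $W$. Put $w_k=s_{i_1}\cdots s_{i_k}$ and $\beta_k=w_{k-1}\alpha_{i_k}$, and let
$$E_{\rm top}=E_{\beta_1}^{\ell-1}\cdots E_{\beta_N}^{\ell-1},\qquad F_{\rm top}=F_{\beta_N}^{\ell-1}\cdots F_{\beta_1}^{\ell-1}.$$

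**Lemma 2.** *The element $E_{\rm top}F_{\rm top}$ acts on the highest weight vector $x_0\in V(\nu)$ by*
$$s(\nu)=c\prod_\beta\frac{\{\ell(\nu+\rho,\beta)\}}{\{(\nu+\rho,\beta)\}},$$
*with $c\ne0$ independent of $\nu$. If $s(\nu)\ne0$, then $V(\nu)$ is a simple $\tilde U$-module.*

*Proof.* Let $\mathsf T_i$ be Lusztig's automorphisms. Suppose a weight vector $x$ is killed by all $E_j$ and by $F_i^\ell$. Then $F_i^{\ell-1}x$ is killed by all $\mathsf T_i(E_j)$. For $j=i$, this holds because $\mathsf T_i(E_i)=-F_iK_i$. For $j\neq i$, every monomial of $\mathsf T_i(E_j)$ contains $E_j$, which kills the $E_i$-stable span of the vectors $F_i^ax$.

By induction, $x_k=F_{\beta_k}^{\ell-1}x_{k-1}$ is killed by all $\mathsf T_{w_k}(E_j)$. In particular $E_{\beta_k}x_{k-1}=0$.

The weight of $x_{k-1}$ is $\nu-(\ell-1)(\rho-w_{k-1}\rho)$. So $K_{\beta_k}$ acts on it by $y\xi^{-1}$, where $y=q^{(\nu+\rho,\beta_k)}$ and $\xi=q^{(\beta_k,\beta_k)/2}$. Here we use $q^\ell=1$ in case (I), and $k=1$ in case (II). By the rank-one formula, $E_{\beta_k}^{\ell-1}x_k$ equals $x_{k-1}$ times a nonzero constant times
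$$\prod_{j=1}^{\ell-1}(y\xi^{-j}-y^{-1}\xi^j).$$
Since $\xi^2$ has order $\ell$, this product is a nonzero constant multiple of $(y^\ell-y^{-\ell})/(y-y^{-1})$. The formula follows.

Every nonzero submodule of $V(\nu)$ contains $F_{\rm top}x_0$. If $s(\nu)\ne0$, it therefore contains $x_0$. ∎

For $a\in\mathfrak h^*$, put
$$H_a=\tilde U/(K_\gamma-q^{(\gamma,a)}:\gamma\in Q').$$
The elements $k_\gamma=q^{-(\gamma,a)}K_\gamma$ span a copy of $\mathbb C[Q/Q']$, with primitive idempotents $e_\lambda$ for $\lambda\in X/\ell Q$. Using the monomials $yk_\gamma e$, we regard the $H_a$ as a single vector space with a product depending continuously on $a$. Formula (1), with $k_\gamma$ in place of $K_\gamma$, defines $\mu$ on all of them.

**Lemma 3.** *There is a constant $c'\ne0$ such that, on $H_a$ for generic $a$,*
$$\mu=c'\sum_{\lambda\in X/\ell Q}s(a+\lambda)^{-1}\,\mathrm{tr}_{V(a+\lambda)}.$$

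*Proof.* First, $\mu$ is symmetric on $H_a$. It is invariant under conjugation by $k_\gamma$, since it is supported in degree zero. For $x=yk_\gamma e$, we have
$$E_ix=yE_ik_\gamma e+[E_i,y]k_\gamma e.$$
The form $\mu$ kills the last term, whose $u^-$-part is not of top degree. Thus $\mu(E_ix)$ and $\mu(xE_i)$ do not depend on $a$, and they agree at $a=0$. The same argument applies to $F_i$.

For generic $a$, the modules $V(a+\lambda)$ are simple. They are distinguished by the action of the $k_\gamma$ on the image of $E_{\rm top}$. The squares of their dimensions add up to $|X/\ell Q|\,\ell^{2N}=\dim H_a$. Hence $H_a$ is semisimple and $\mu$ is a combination of their traces.

To find the coefficients, evaluate on $E_{\rm top}F_{\rm top}e_\lambda$. Its trace on $V(a+\lambda')$ is $\delta_{\lambda\lambda'}s(a+\lambda)$. Its integral is $\mu(F_{\rm top}e_\lambda E_{\rm top})$, a nonzero constant. ∎

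*Proof of Proposition 1.* Let $\theta(\nu)$ and $z(\nu)$ be the scalars by which $\theta$ and $\tilde z$ act on $V(\nu)$. They are continuous in $\nu$.

By (2), $\theta=q^{\Omega_{11}}t$ for some $t\in\tilde U$. Put
$$\theta_a=\Big(\sum_{\lambda\in X/\ell Q}q^{(\lambda,\lambda)}e_\lambda\Big)\,t\in H_a.$$
This is a continuous family with $\theta_0=\theta\in H$, so $\theta_a$ is invertible for small $a$. On the weight $a+\lambda'$ part of $V(a+\lambda)$, it acts by $\theta(a+\lambda)\,q^{-2(a,\lambda')-(a,a)}$.

The weights $\lambda'$ are $\lambda-\sum m_\beta\beta$ with $0\le m_\beta<\ell$. Summing geometric series and using $q^{2\ell}=1$ gives
$$\mathrm{tr}_{V(a+\lambda)}(\kappa\theta_a^n\tilde z)=\big(\theta(\lambda)^nz(\lambda)\,q^{2(1-\ell)(\rho,\lambda)}+o(1)\big)\prod_\beta\frac{1-q^{2n\ell(a,\beta)}}{1-q^{2(na-\rho,\beta)}}$$
as $a\to0$. The denominators have nonzero limits, because $0<\langle\rho,\beta^\vee\rangle<\ell$. By Lemma 2,
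$$s(a+\lambda)^{-1}=c^{-1}q^{-2\ell(\lambda+\rho,\rho)}\,\frac{\delta(a+\lambda+\rho)}{\prod_\beta\{\ell(a,\beta)\}}.$$
Now $(1-q^{2n\ell x})/\{\ell x\}\to-n$ as $x\to0$, and $q^{4\ell(\rho,\lambda)}=1$. Letting $a\to0$ in Lemma 3 therefore gives
$$\mu(\kappa\theta^nz)=Cn^N\sum_{\lambda\in X/\ell Q}q^{2(\lambda+\rho,\rho)}\,\delta(\lambda+\rho)\,\theta(\lambda)^nz(\lambda),$$
with $C\ne0$ independent of $n$ and $z$.

The function $\theta(\lambda)^nz(\lambda)$ on $X/\ell Q$ is invariant under the dot action of $W$. Indeed, take $0\le m<\ell$ with $m\equiv\langle\lambda+\rho,\alpha_i^\vee\rangle$ mod $\ell$. The singular vector $F_i^mx_0$ defines a nonzero $H$-map $V(s_i\cdot\lambda)\to V(\lambda)$.

Averaging over $W$ and applying the Weyl denominator formula, the sum becomes
$$\frac1{|W|}\sum_{\lambda\in X/\ell Q}\delta(\lambda+\rho)^2\,\theta(\lambda)^nz(\lambda).$$
The group $W\ltimes\ell Q$ acts simply transitively on alcoves. So the classes with $\delta(\lambda+\rho)\neq0$ form free $W$-orbits, represented by $I$. The sum is therefore
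$$\delta(\rho)^2\sum_{\lambda\in I}d_\lambda^2\,\theta(\lambda)^nz(\lambda)=\delta(\rho)^2\,\omega(\kappa\theta^nz).$$
Dividing $\mu$ by $C\delta(\rho)^2$ finishes the proof. ∎

We keep this normalization from now on.

## 4. Proof of Theorem C

We prove a signed version. The strategy of diagonalizing and then changing one color at a time comes from [CKS].

**Theorem 4.** *If $L$ has linking matrix $A$, then $\langle L(\mu)\cup\Gamma\rangle=(\det A)^N\langle L(\omega)\cup\Gamma\rangle$.*

*Proof.* Suppose first that $A$ is diagonal. Choose a component, say the first, with framing $n$. Color the others by arbitrary symmetric forms $\varphi_j$.

Change the framing of the first component to $0$. Then the exponent in (2) does not involve the first strand. So if the other strands carry $X$-graded modules, the operator is given by an element of $\tilde U\otimes H^{\otimes(m-1)}$. Its image in $\mathrm{End}(V(\nu))\otimes H^{\otimes(m-1)}$ commutes with the diagonal action of $\tilde U$.

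Apply $\varphi_j(\kappa\,\cdot)$ to the factors $j=m,\dots,2$, obtaining $\tilde z\in\tilde U$. Partial quantum traces preserve intertwiners, and the proof of this uses only the symmetry of the trace. So $\tilde z$ commutes with $\tilde U$ on $V(\nu)$. It is a scalar for generic $\nu$ by Lemma 2, and for all $\nu$ by continuity.

By Proposition 1, coloring the $n$-framed component by $\mu$ gives $n^N$ times the result of coloring it by $\omega$. Treating the components in turn proves the diagonal case.

For general $A$, we use Ohtsuki's lemma [Oh]: there is a nonsingular diagonal integer matrix $D$ such that $A\oplus D$ is congruent over $\mathbb Z$ to a diagonal matrix. (If $A$ is singular, first split off its radical.)

For each diagonal entry $n$ of $D$, add a distant unknot $O_n$ to $L$, and add a meridian $\mathfrak m$ of $O_n$ to $\Gamma$. Color $\mathfrak m$ by some $Y(\lambda)$ such that $\langle O_n(\omega)\cup\mathfrak m\rangle\ne0$. This is possible because the $S$-matrix is invertible and $(d_\lambda\theta(\lambda)^n)_{\lambda\in I}\ne0$.

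Congruences are realized by handle slides, reversals and reordering, so the theorem holds for the enlarged link. It also holds for each $O_n\cup\mathfrak m$, with both sides nonzero. Cancelling these factors proves it for $L\cup\Gamma$. ∎

In particular $\langle O_{\pm1}(\mu)\rangle=(\pm1)^N\langle O_{\pm1}(\omega)\rangle$. Since $(-1)^{b_-}\det A=|H_1(M)|$, Theorem C follows. ∎

## 5. Proof of Theorem A

### Faitg's construction

We recall three facts from [F1, Ch. 5–6; F2; F3]. As in [F1, §4.4.1], they apply in case (II) by computing in the extension by $K^{1/2}$, which always occurs an even number of times. These papers use right $H$-modules. We convert them to left modules with the antipode; this reverses tensor products and affects nothing below.

Let $\mathcal K=H^*$ be the dual of the adjoint module. It carries the product of $\mathcal L_{0,1}(H)$ and the coproduct $\Delta$ dual to the product of $H$.

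**(F1)** The $H$-module algebra $\mathcal L_g=\mathcal L_{g,0}(H)$ is the braided tensor product of $g$ copies of $\mathcal L_1$. To each standard loop $x\in\{b_i,a_i\}$ corresponds a matrix of generators, that is, an equivariant algebra map $j_x:\mathcal K\to\mathcal L_g$. The ordered product $j_{b_1}j_{a_1}\cdots j_{b_g}j_{a_g}:\mathcal K^{\otimes2g}\to\mathcal L_g$ is bijective. Moreover $\mathcal L_g\cong\mathrm{End}(\mathcal M_g)$ equivariantly, where $\mathcal M_g=(H^*)^{\otimes g}$ and $V_g=\mathcal M_g^H$.

**(F2)** The holonomy $\mathbb W$ of a tangle in $\Sigma^\circ\times[0,1]$ is obtained by applying the RT functor of its diagram to the ordered product of the handle matrices. It takes stacking to multiplication. Closed components may be colored by symmetric forms.

**(F3)** A mapping class $f$ of $\Sigma^\circ$ acts by an invariant element $T_f\in\mathcal L_g$. Conjugation by $T_f$ sends $\mathbb W(\Gamma)$ to $\mathbb W(f\Gamma)$. It sends the matrix of a standard loop $x$ to the matrix word spelling $f(x)$, times a power of $\theta$. For a nonseparating curve $\gamma$, the Dehn twist $\tau_\gamma$ acts by a multiple of $T_\gamma=\mathbb W(\gamma^-(\mu))$, where $\gamma^-$ has framing $-1$ relative to the surface.

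Let $v_0=\varepsilon^{\otimes g}$ be the vacuum vector. In genus one, the formulas of [F1, §4.2.3] give $j_a(\varphi)\varepsilon=\varphi(1)\varepsilon$ and show that $\varphi\mapsto j_b(\varphi)\varepsilon$ is bijective. In genus $g$, the Alekseev isomorphism conjugates the $i$-th copy of $\mathcal L_1$ by matrices acting trivially on $\varepsilon^{\otimes(i-1)}$. Hence $x_1\cdots x_gv_0=x_1\varepsilon\otimes\dots\otimes x_g\varepsilon$ for $x_i$ in the $i$-th copy.

We may therefore identify $\mathcal M_g$ with $\mathcal K^{\otimes g}$ as an $H$-module, in such a way that
$$j_{b_1}(\varphi_1)j_{a_1}(\varphi_1')\cdots j_{b_g}(\varphi_g)j_{a_g}(\varphi_g')\,v_0=\prod_i\varphi_i'(1)\cdot\varphi_1\otimes\dots\otimes\varphi_g.\tag{3}$$

Let $v_0^*$ be evaluation at $1^{\otimes g}$, an invariant functional. By (3), the functional $x\mapsto v_0^*(xv_0)$ replaces each handle matrix by the identity matrix, that is, each handle by a cup. Thus
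$$v_0^*(\mathbb W(\Gamma)v_0)=\langle\Gamma\rangle,\tag{4}$$
where $\Sigma$ is embedded in $S^3$ as a Heegaard surface. This includes components colored by symmetric forms.

On the semisimple side, the following is standard [BHMV, Tu]. The skein action $\Gamma\mapsto Z(\Gamma)$ maps $\mathrm{Sk}_g$ onto $\mathrm{End}(Z_g)$. The twist $\tau_\gamma$ acts by a nonzero multiple of $Z(\gamma^-(\omega))$. The two empty handlebodies give $z_0\in Z_g$ and $z_0^*\in Z_g^*$ with $z_0^*(Z(\Gamma)z_0)=\langle\Gamma\rangle$.

### Comparing matrix coefficients

**Lemma 5.** *Let $V,V'$ be modules over an algebra $\mathfrak A$, with $V'$ simple. Suppose vectors $v,v'$ and functionals $v^*,v'^*$ satisfy $v^*(xv)=v'^*(xv')$ for all $x\in\mathfrak A$, and that this function of $x$ is nonzero. Then $xv\mapsto xv'$ is a well-defined surjection $\mathfrak Av\to V'$.*

*Proof.* If $xv=0$, then $v'^*$ kills the submodule $\mathfrak Axv'$, which must therefore be zero. ∎

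Let $\Lambda_\pm\subset H_1(\Sigma;\mathbb Z)$ be the Lagrangians of the two handlebodies, with $\Lambda_+$ on the side of the rightmost factor in a product. Choose generators $\xi_\pm$ of $\bigwedge^g\Lambda_\pm$, and put $\xi^*(y)=(\xi_-\wedge y)/(\xi_-\wedge\xi_+)$. The vector $\xi_+^{\otimes N}$ generates $R_{g,N}$.

**Lemma 6.** *The linking matrix $A$ of a stack $\gamma_1^-,\dots,\gamma_m^-$ satisfies*
$$\det A=(-1)^m\,\xi^*(\tau_{\gamma_1}\cdots\tau_{\gamma_m}\xi_+).$$

*Proof.* Let $A^0=A+1$ be the linking matrix for the surface framings. For $k\in\mathbb Z^m$, surgery with slopes $-1/k_i$ relative to these framings reglues the Heegaard splitting by $f_k=\tau_{\gamma_1}^{k_1}\cdots\tau_{\gamma_m}^{k_m}$.

The first homology of the resulting manifold is presented by $1-\mathrm{diag}(k)A^0$. It is also $H_1(\Sigma;\mathbb Z)/(\Lambda_-+f_k\Lambda_+)$. Hence
$$\det(1-\mathrm{diag}(k)A^0)^2=\xi^*(f_k\xi_+)^2 .$$
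The two quantities being squared are polynomials in $k$, and both equal $1$ at $k=0$. So they are equal. Take $k=(1,\dots,1)$. ∎

Let $\mathfrak A$ be freely generated by $\mathrm{Sk}_g$ and by symbols $t_\gamma$, one for each nonseparating curve. Let $t_\gamma$ act on $V_g$ by $T_\gamma$. On $V'=Z_g\otimes R_{g,N}$, let graphs act on the first factor, and let $t_\gamma$ act by
$$(-1)^NZ(\gamma^-(\omega))\otimes\tau_\gamma.$$
The image of $\mathfrak A$ contains $\mathrm{End}(Z_g)\otimes1$, and hence every $1\otimes\tau_\gamma$. Since $\mathrm{Sp}_{2g}(\mathbb Z)$ is Zariski dense in $\mathrm{Sp}_{2g}(\mathbb C)$, the module $V'$ is simple.

A word $x$ in graphs and symbols $t_\gamma$ determines a stack $L\cup\Gamma$. By (4), Theorem 4 and Lemma 6,
$$v_0^*(xv_0)=(\det A)^N\langle L(\omega)\cup\Gamma\rangle=\big(z_0^*\otimes(\xi^*)^{\otimes N}\big)\big(x\,(z_0\otimes\xi_+^{\otimes N})\big).$$
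Lemma 5 gives a surjection $\mathfrak Av_0\to V'$ sending $v_0$ to $z_0\otimes\xi_+^{\otimes N}$. Nonseparating twists generate the mapping class group, so Theorem A follows. ∎

## 6. Proof of Theorem B

Now $\mathfrak g=\mathfrak{sl}_2$. We identify weights with integers, so that $\alpha=2$.

The subspace $P_g$ is stable under all of $\mathcal L_g^{\rm inv}=\mathrm{End}_H(\mathcal M_g)$. We will enlarge $V_g/P_g$ to a free module over the exterior algebra of $H_1$.

### The stable category

Write $Y(j)$ for the simple $X$-graded module of highest weight $j$, and put $J=Y(2\ell-2)$. We use the following standard facts [K1, Os, KS; F1, Ch. 3].

- Projective modules are injective and form a tensor ideal.
- Apart from matrix algebras, the blocks of $H$ are $H^\lambda=1_\lambda H$ for $\lambda\in I$. Each has dimension $2\ell^2$ and a three-dimensional center. Its two simple modules $Y(\lambda)$ and $Y(2\ell-2-\lambda)$ have no self-extensions, and their dimensions add up to $\ell$. All its Cartan numbers equal $2$.
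- A tensor product of simple modules is a sum of simple and projective modules.
- For $\lambda\in I$, $Y(\lambda)\otimes J$ is the sum of $Y(2\ell-2-\lambda)$ and a projective module killed by $1_\lambda$. Up to projective summands, $J\otimes J^*\cong\mathbf 1$ and $J\otimes J\cong Y(2\ell)$. The last module is the trivial $H$-module placed in degree $2\ell$.

We work with $X$-graded modules modulo maps factoring through projectives, and write $\underline{\rm Hom}$ for these *stable* morphisms. The object $J$ is stably invertible. Sums of simple modules form a semisimple tensor subcategory, with simple objects $Y(\lambda)\otimes J^k$ for $\lambda\in I$ and $k\in\mathbb Z$. Call $k$ the *degree*. Tilting modules have degree zero.

Put $\mathcal K_0=\bigoplus_{\lambda\in I}Y(\lambda)\otimes Y(\lambda)^*$, so that $\dim\underline{\rm Hom}(\mathbf 1,\mathcal K_0^{\otimes g})=\dim Z_g$.

For odd $\ell$, the isomorphism type of $\mathcal K$ was found by Ostrik [Os]. We need a multiplicative version that also covers case (II).

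**Lemma 7.** *Stably, the adjoint module $H^0$ is $J^{-1}\oplus\mathbf 1\oplus\mathbf 1\oplus J$. Multiplication of matrix coefficients $\mathcal K_0\otimes(H^0)^*\to\mathcal K$ is a stable isomorphism.*

*Proof.* The bimodule $H^0$ has composition factors $\mathrm{Hom}_{\mathbb C}(S',S)$ with $S,S'\in\{\mathbf 1,J\}$, each occurring twice if we ignore gradings. A projective summand of a subquotient splits off. So under the adjoint action, $H^0$ is the sum of a projective module without invariants and a module with four factors $\mathbf 1$ and four factors $J$.

The form $\mu(\kappa xy)$ makes $H^0$ self-dual. The quantum character of a projective module in this block is a nonzero invariant of $(H^0)^*$ that factors through a projective. Therefore the injective hull of $\mathbf 1$ embeds in $H^0$ and splits off.

What remains has two factors $\mathbf 1$ and two factors $J$. Its invariants and coinvariants both have dimension $3-1=2$, so both trivial factors split off. Since $J$ has no self-extensions, the remainder is semisimple. The weights of $H^0$ are symmetric and lie in $[2-2\ell,2\ell-2]$, which forces the stated gradings.

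Now fix $Y=Y(\lambda)$ with $\lambda\in I$. The coproduct gives an algebra map
$$H\to E:=\mathrm{End}_{\mathbb C}(Y)\otimes H^0.$$
This makes $E$ an $H$-bimodule, the direct sum of the pieces $1_\nu E1_{\nu'}$ over all pairs of blocks. Such a piece is filtered by the spaces $\mathrm{Hom}_{\mathbb C}(1_{\nu'}(Y\otimes S'),1_\nu(Y\otimes S))$. It is therefore projective under the adjoint action unless $\nu=\nu'=\lambda$, and $\dim 1_\lambda E1_\lambda=2\ell^2$.

The module $1_\lambda(Y\otimes H^0)$ is projective and surjects onto both simple $H^\lambda$-modules, so it is faithful over $H^\lambda$. Thus $H^\lambda\to1_\lambda E1_\lambda$ is injective, and hence bijective.

The matrix blocks of $H$ are projective under the adjoint action. It follows that $H\to\bigoplus_{\lambda\in I}\mathrm{End}_{\mathbb C}(Y(\lambda))\otimes H^0$ is a stable isomorphism. By the fusion relation of $\mathcal L_{0,1}(H)$, its dual is the multiplication map, up to a braiding on the source. ∎

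Put $\bar V^k=\underline{\rm Hom}(J^k,\mathcal M_g)$ and $\bar V=\bigoplus_k\bar V^k$. By Lemma 7, and by decomposing ungraded maps into homogeneous parts,
$$\dim\bar V^k=\binom{2g}{g+k}\dim Z_g,\qquad V_g/P_g=\bigoplus_{k\text{ even}}\bar V^k.\tag{5}$$
The graded algebra $\bigoplus_k\underline{\rm Hom}(J^k,\mathcal L_g)$ acts on $\bar V$. The functional $v_0^*$ descends to $\bar V^0$, since $\mathbf 1$ is not projective.

### Fermionic operators

Let $\phi^\pm:J^{\pm1}\to(H^0)^*\subset\mathcal K$ be the summands given by Lemma 7. They are stably *primitive*:
$$\Delta\phi^\pm=\phi^\pm\otimes1+1\otimes\phi^\pm.\tag{6}$$
Indeed, the stable degree-zero part of $H^0$ is spanned by $1_0$ and a nilpotent central element $w$. Multiplication by $w$ is nilpotent, so it stably kills $J$ and $J^{-1}$, each of which occurs once. Hence the projections $\pi:H\to H^0\to J^{\mp1}$ stably satisfy $\pi(xy)=\pi(x)\varepsilon(y)+\varepsilon(x)\pi(y)$. Dualizing gives (6).

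Define linear maps
$$\Psi^\pm:H_1\to\underline{\rm Hom}(J^{\pm1},\mathcal L_g)$$
by $\Psi^\pm(x)=j_x\phi^\pm$ on the standard loops.

**Lemma 8.** *These operators have the following properties.*

- *(a) $T_f\Psi^\pm(x)T_f^{-1}=\Psi^\pm(f_*x)$.*
- *(b) $\Psi^\pm(x)^2=0$.*
- *(c) $\Psi^\pm(x)$ commutes with $\mathrm{Sk}_g$.*
- *(d) $\Psi^+(a_i)\Psi^-(b_i)v_0=c\,v_0$ with $c\ne0$.*

*Proof.* (a) Multiplying matrices corresponds to convolving maps $\mathcal K\to\mathcal L_g$. By (6), precomposition with $\phi^\pm$ turns convolution of unital maps into addition. A power of $\theta$ contributes a map $J^{\pm1}\to\mathbf 1$, which is zero. Now apply (F3).

(b) The square $\Psi^\pm(a_1)^2$ factors through a map $J^{\pm2}\to\mathcal K$, which is stably zero by Lemma 7. By (a), the claim holds for all primitive integral classes, and these are Zariski dense in $H_1$.

(c) Let $x$ be a standard loop, viewed as an arc with both ends on the base interval. The maps $j_x(\cdot)\mathbb W(\Gamma)$ and $\mathbb W(\Gamma)j_x(\cdot)$ are the holonomies of two tangles that differ by crossing changes between $x$ and $\Gamma$. It suffices to treat one such change, at an edge of color $Y$.

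Pull a finger of the arc from this crossing to the base interval. The arc becomes $x_1x_2$ before the change and $x_1\mathfrak m x_2$ after it, where $\mathfrak m$ is a based meridian of the edge. The three arcs $x_1,\mathfrak m,x_2$, together with $\Gamma$, have a holonomy $G:\mathcal K^{\otimes3}\to\mathcal L_g$. Joining arcs precomposes $G$ with $\Delta$, and inserting $1\in\mathcal K$ erases an arc.

By (6), the crossing change alters the value on $\phi^\pm$ by $G(1\otimes\phi^\pm\otimes1)$. Slide $\phi^\pm$ along the two parallel strands of $\mathfrak m$, using naturality. This term becomes the holonomy of a diagram containing a coupon $J^{\pm1}\otimes Y\to Y$. Its source and target have different degrees, so it factors through a projective. Since projectives form a tensor ideal, the whole term is stably zero.

(d) By (3), we may assume $g=1$. The proof of Theorem A applies to $\bar V^0$, and $\dim\bar V^0=2\dim Z_1$ by (5). Hence $\bar V^0\cong Z_1\otimes H_1$, with $v_0$ corresponding to $z_0\otimes\xi_+$. By (c), the vector $v_1=\Psi^+(a)\Psi^-(b)v_0$ corresponds to $z_0\otimes y$ for some $y$.

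By (3), $v_0$ is an eigenvector of $T_a$ and $\Psi^-(a)v_0=0$. By (a), $T_av_1$ is then a multiple of $v_1$. A transvection of $\mathbb C^2$ has only one eigenline, so $v_1=c\,v_0$ for some $c$.

To see that $c\ne0$, consider the invariant pairing
$$\langle\varphi,\varphi'\rangle=v_0^*\big(j_a(\varphi)j_b(\varphi')v_0\big)$$
on $\mathcal K$. We have $\mathcal M_1=j_b(\mathcal K)v_0$. Evaluation at $1$ is a character of $\mathcal K$, so $v_0^*j_b(\varphi)=\varphi(1)v_0^*$. Hence $\mathcal M_1^*=v_0^*\mathcal L_1=v_0^*j_a(\mathcal K)$, and the pairing is nondegenerate.

Consequently some stable map $J\to\mathcal K$ pairs nontrivially with $\phi^-$. By Lemma 7, such maps are spanned by the products $\chi_\lambda\phi^+$, where $\chi_\lambda$ is the quantum character of $Y(\lambda)$. But $\langle\chi_\lambda\phi^+,\phi^-\rangle=v_0^*(j_a(\chi_\lambda)v_1)$. So $v_1\ne0$. ∎

### Proof of part 1

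By Lemma 8(a)–(c), the operators $\Psi^+$ define a graded map
$${\textstyle\bigwedge}H_1\otimes\bar V^{-g}\to\bar V\tag{7}$$
compatible with $\mathrm{Sk}_g$ and the mapping class group.

Put $u=\Psi^-(b_1)\cdots\Psi^-(b_g)v_0\in\bar V^{-g}$. Operators from different handles commute up to nonzero scalars, because $\mathcal L_g$ is a braided tensor product and $J$ is invertible. So Lemma 8(d) and (3) give
$$\Psi^+(a_1)\cdots\Psi^+(a_g)u\in\mathbb C^\times v_0,\qquad\Psi^+(b_1)\cdots\Psi^+(b_g)v_0=(\phi^+)^{\otimes g}\ne0.\tag{8}$$

By the first relation, the skein module $\mathrm{Sk}_gv_0\subset\bar V^0$ is a subquotient of $\bar V^{-g}$. It surjects onto $Z_g$ by (4) and Lemma 5. Since $\dim\bar V^{-g}=\dim Z_g$, we get $\bar V^{-g}\cong Z_g$ as skein modules. On this space, $T_f$ and the RT operator of $f$ induce the same automorphism of $\mathrm{End}(Z_g)$, so they are proportional.

By (8), a generator of $\bigwedge^{2g}H_1$ acts nontrivially on the simple skein module $\bar V^{-g}$, and hence injectively. Every nonzero $\bigwedge H_1$-submodule of the source of (7) meets $\bigwedge^{2g}H_1\otimes\bar V^{-g}$. So (7) is injective, and it is bijective by (5).

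Thus $\bar V^k\cong Z_g\otimes\bigwedge^{g+k}H_1$. Summing over even $k$ proves part 1. ∎

### Proof of part 2

The algebra $H$ is stable under the adjoint action of $U$. Finite-dimensional $U$-modules with weights in $X$ and trivial $H$-action are the representations of $\mathrm{PGL}_2$, by the quantum Frobenius map [Lu].

Choose a tilting module $Y$ that is faithful over $H$. Matrix coefficients give a $U$-linear surjection $Y\otimes Y^*\to\mathcal K$, and hence a $U$-linear surjection
$$(Y\otimes Y^*)^{\otimes2g}\to\mathcal L_g.\tag{9}$$
The relations of $\mathcal L_g$ express products of ordered monomials through braidings, so $\mathcal L_g$ is a $U$-module algebra. By (3), $\mathcal M_g$ is a $U$-linear quotient of $\mathcal L_g$. Therefore $\mathcal L_g\cong\mathrm{End}(\mathcal M_g)$ as $U$-modules, and graphs act $U$-linearly.

Every $U$-endomorphism of $\mathcal M_g$ that factors through a projective $U$-module is the holonomy of a graph. Indeed, the corresponding map $\mathbf 1\to\mathcal L_g$ also factors through a projective, so it lifts along (9). Use the lift as the single coupon of a graph with one $Y$-colored edge through each handle.

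Let $\hat P$ be the indecomposable tilting module of highest weight $2\ell-2$. It is projective and injective among finite-dimensional $U$-modules, and it restricts to the injective hull of $\mathbf 1$ over $H$. Restriction to the socle is therefore a $\mathrm{PGL}_2$-map $\mathrm{Hom}_H(\hat P,\mathcal M_g)\to V_g$ with image $P_g$.

An equivariant section gives a $U$-map $\iota:P_g\otimes\hat P\to\mathcal M_g$. It is injective on the $H$-socle, and hence injective. Its source is an injective $U$-module, so it has a retraction $r$.

For $\varphi\in\mathrm{End}_{\mathrm{PGL}_2}(P_g)$, the endomorphism $\iota(\varphi\otimes1)r$ factors through a projective, so it is the holonomy of a graph. It acts as $\varphi$ on $P_g$ and as zero on $V_g/P_g$.

Thus $\mathrm{Sk}_g$ acts on $P_g$ through the full commutant of $\mathrm{PGL}_2$. The nonzero $P_{g,k}$ are therefore simple and pairwise non-isomorphic. Taking $\varphi=1$ shows that none of them is $Z_g$. By part 1, the multiplicity of $Z_g$ is $\sum_{j\equiv g\,(2)}\binom{2g}{j}=2^{2g-1}$. ∎

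**Remark.** For any factorizable ribbon $H$, the space $P_1\subset\mathrm{SLF}(H)$ is the span $\mathcal P$ of the projective characters (compare [CW]). Indeed, $f\mapsto\mathrm{tr}_H(f\circ\cdot)$ is an equivariant surjection from the projective module $\mathrm{End}_{\mathbb C}(H)$ onto $H^*$. So $P_1$ is the image of $\mathrm{End}_H(H)$. For $f\in\mathrm{End}_H(H)$, the nilpotent part contributes zero and the semisimple part contributes a combination of projective characters. All projective characters arise in this way.

Hence $\mathcal P$ is stable under $\mathcal L_{1,0}^{\rm inv}(H)$, as conjectured in [F1, §4.4.4]. For $g=1$, the two pieces in Theorem B(1) are those found by Faitg.

## References

- [AP] H. Andersen, J. Paradowski, *Fusion categories arising from semisimple Lie algebras*, Comm. Math. Phys. 169 (1995).
- [BBG] A. Beliakova, C. Blanchet, N. Geer, *Logarithmic Hennings invariants for restricted quantum sl(2)*, Algebr. Geom. Topol. 18 (2018).
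- [BFS] R. Bezrukavnikov, M. Finkelberg, V. Schechtman, *Factorizable Sheaves and Quantum Groups*, Lecture Notes in Math. 1691.
- [BHMV] C. Blanchet, N. Habegger, G. Masbaum, P. Vogel, *Topological quantum field theories derived from the Kauffman bracket*, Topology 34 (1995).
- [CDGS] W. Cheong, A. Doser, M. Gray, S. Sawin, *Relationship of the Hennings and Chern–Simons invariants for higher rank quantum groups*, arXiv:1701.01423.
- [CGP] F. Costantino, N. Geer, B. Patureau-Mirand, *Some remarks on the unrolled quantum group of sl(2)*, J. Pure Appl. Algebra 219 (2015).
- [CKS] Q. Chen, S. Kuppum, P. Srinivasan, *On the relation between the WRT invariant and the Hennings invariant*, arXiv:0709.2318.
- [CW] M. Cohen, S. Westreich, *Characters and a Verlinde-type formula for symmetric Hopf algebras*, J. Algebra 320 (2008).
- [CYZ] Q. Chen, C.-C. Yu, Y. Zhang, *Quantum invariants of 3-manifolds associated to restricted quantum groups*, arXiv:1002.3835.
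- [DGP1] M. De Renzi, N. Geer, B. Patureau-Mirand, *Renormalized Hennings invariants and 2+1-TQFTs*, arXiv:1707.08044.
- [DGP2] M. De Renzi, N. Geer, B. Patureau-Mirand, *Nonsemisimple quantum invariants and TQFTs from small and unrolled quantum groups*, Algebr. Geom. Topol. 20 (2020).
- [DK] C. De Concini, V. Kac, *Representations of quantum groups at roots of 1*, Progr. Math. 92 (1990).
- [F1] M. Faitg, *Mapping class groups, skein algebras and combinatorial quantization*, arXiv:1910.04110.
- [F2] M. Faitg, *Holonomy and (stated) skein algebras in combinatorial quantization*, arXiv:2003.08992.
- [F3] M. Faitg, *Derived representations of quantum character varieties*, arXiv:2502.04267.
- [FGST] B. Feigin, A. Gainutdinov, A. Semikhatov, I. Tipunin, *Modular group representations and fusion in logarithmic conformal field theories and in the quantum group center*, arXiv:hep-th/0504093.
- [GP] N. Geer, B. Patureau-Mirand, *The trace on projective representations of quantum groups*, Lett. Math. Phys. 108 (2018).
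- [He] M. Hennings, *Invariants of links and 3-manifolds obtained from Hopf algebras*, J. London Math. Soc. 54 (1996).
- [K1] T. Kerler, *Mapping class group actions on quantum doubles*, arXiv:hep-th/9402017.
- [K2] T. Kerler, *Homology TQFT's and the Alexander–Reidemeister invariant of 3-manifolds via Hopf algebras and skein theory*, arXiv:math/0008204.
- [KS] H. Kondo, Y. Saito, *Indecomposable decomposition of tensor products of modules over the restricted quantum universal enveloping algebra associated to sl₂*, J. Algebra 330 (2011).
- [Le] T. Lê, *Quantum invariants of 3-manifolds: integrality, splitting, and perturbative expansion*, Topology Appl. 127 (2003).
- [Lu] G. Lusztig, *Introduction to Quantum Groups*, Birkhäuser, 1993.
- [Ly] V. Lyubashenko, *Invariants of 3-manifolds and projective representations of mapping class groups via quantum groups at roots of unity*, Comm. Math. Phys. 172 (1995).
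- [Oh] T. Ohtsuki, *A polynomial invariant of rational homology 3-spheres*, Invent. Math. 123 (1996).
- [Os] V. Ostrik, *Decomposition of the adjoint representation of the small quantum sl₂*, arXiv:q-alg/9512026.
- [Tu] V. Turaev, *Quantum Invariants of Knots and 3-Manifolds*, de Gruyter, 1994.
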